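\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\U}{\widetilde}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\bary}{bar}

\begin{document}

\title[Entropy rigidity for rank one lattices]{A short proof of minimal entropy rigidity for rank one lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Storm's finite volume version of the Besson-Courtois-Gallot theorem, including the equality case. A quadratic penalty in the barycenter and point masses at the cusps turn the natural map into a proper one.
\end{abstract}

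\maketitle

\section{Introduction}

We give a new proof of the following theorem of Storm \cite{St}.

\begin{thm}\label{main}
Let $(M,b)$ and $(Z,g_0)$ be complete orientable Riemannian manifolds of finite volume and dimension $n\ge 3$, with $(Z,g_0)$ locally symmetric and negatively curved. Every proper map $f:M\to Z$ of nonzero degree satisfies
$$h(b)^n\,\Vol(M,b)\ \ge\ |\deg f|\; h(g_0)^n\,\Vol(Z,g_0).$$
Equality holds exactly when $f$ is properly homotopic to a homothetic covering.
\end{thm}

\noindent
(This follows from Theorems \ref{inequality} and \ref{equality}.) The letter $h$ stands for the volume growth entropy of the universal cover, and nothing is assumed about the curvature or injectivity radius of $b$. The closed case is due to Besson-Courtois-Gallot \cite{BCG}, with a gap for the Cayley plane repaired by Ruan \cite{Ru}. Boland-Connell-Souto \cite{BCS} treated finite volume manifolds of bounded geometry.

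Storm's proof adds two arguments to those of \cite{BCG}: a Stokes estimate along hypersurfaces of small area for the inequality, and a coning construction for the equality case. Here one application of the degree formula replaces both. We also do without calibrations, the uniform Lipschitz estimates of \cite[Sec.~7]{BCG}, quasiregular maps, and a separate treatment of the Cayley plane. Only textbook facts are assumed, so the closed case is reproved along the way. The proof allows $h(b)$ to be replaced by the critical exponent of $\pi_1(M)$, which can be strictly smaller (see \cite[Sec.~1]{PS}).

\section{Sketch of the proof}

Let $X$ be the universal cover of $Z$. As in \cite{BCG,BCG2}, we attach to each $x\in\U M$ a probability measure $\mu_x$ on $\partial X$ and average the Busemann functions $B_\theta$ against it. We then add a penalty, and let $F_\e(x)$ be the point minimizing
$$z\longmapsto \int_{\partial X}B_\theta(z)\,d\mu_x(\theta)+\frac{\e}{2}\,d(z,f(x))^2 .$$
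For $\e>0$ the minimum exists whatever atoms $\mu_x$ may have. This lets us take the measures at the critical exponent itself, and it lets us use point masses. The penalty changes the usual Jacobian bound only by a term of order $\e\|df\|^2$.

\medskip
\noindent\textbf{Part 1} (Sections \ref{measures}--\ref{inequality section})\textbf{:} \emph{The inequality.}

Outside a large compact set $C\subset M$, the point $f(x)$ lies in a cusp. Across a shell of fixed width around $C$ we move all the mass of $\mu_x$ to the parabolic point of that cusp. Beyond the shell, the minimum is then simply $f(x)$ pushed a distance $1/\e$ into the cusp. So the modified map is proper, it has the degree of $f$, and as $\e\to0$ the region beyond the shell drops out of the degree formula. The shell contributes at most a constant times its volume, which is small when $C$ is large.

\medskip
\noindent\textbf{Part 2} (Section \ref{equality section})\textbf{:} \emph{Rigidity.}

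If equality holds, the same count shows that the Jacobian bound is asymptotically sharp at almost every point. This rules out large atoms, so we may set $\e=0$. The differential of $F_0$ is almost everywhere an orientation preserving isometry, and Weyl's lemma shows that $F_0$ is a Riemannian covering.

\medskip
Several ingredients are borrowed. The barycenter and the scheme for estimating its Jacobian come from \cite{DE,BCG,BCG2}. The penalized minimum is the proximal map of Moreau \cite{Mo}, studied in nonpositive curvature by Jost \cite{Jo}. The measures are a crude form of Patterson's \cite{Pa}; compare \cite{Fr}. Pushing a map into the cusps is a step in \cite{St}, and for hyperbolic $M$ Francaviglia and Klaff \cite{FK} approximate a natural map by maps which behave well in the cusps.

\section{Preliminaries}

Manifolds are smooth, connected, oriented and complete. (Completeness is implicit in \cite{St}. Without it, truncating the cusps of $Z$ gives a counterexample.) We keep the notation of Theorem \ref{main}. After a proper homotopy and a choice of orientation, $f$ is smooth and $\deg f>0$. The group $\Gamma=\pi_1(M)$ acts on $\U M$, and through $f_*$ on $X$ and $\partial X$. An equivariant map $\U M\to X$ and the induced map $M\to Z$ are denoted by the same letter, and likewise for invariant functions. Linear maps carry the Hilbert-Schmidt inner product and norm.

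\subsection{Entropy and the critical exponent}
Fix $q\in\U M$, and set
$$h(b)=\limsup_{R\to\infty}\frac{\log\Vol B(q,R)}{R},\qquad
\delta=\inf\Big\{c>0:\sum_{\gamma\in\Gamma}e^{-c\,d(q,\gamma q)}<\infty\Big\}.$$
For small $r$ the balls $B(\gamma q,r)$ are disjoint and of equal volume, so $\delta\le h(b)$. If $\delta=\infty$, the inequalities to be proved are strict. We therefore assume $\delta<\infty$.

\subsection{Busemann functions}\label{busemann}
Scale $g_0$ so that its largest sectional curvature is $-1$. Let $k=0$ if the curvature is constant, and otherwise let $k=1,3,7$ according as $X$ is complex, quaternionic or Cayley hyperbolic. Since $n\ge3,4,8,16$ in these four cases, we have
\begin{equation}\label{h0}
h_0:=h(g_0)=n-1+k\ \ge\ 2(k+1).
\end{equation}
For a unit vector $v\in T_zX$, the Jacobi operator $R_v=-R(\cdot,v)v$ vanishes on $v$. On $v^\perp$ it has the eigenvalues $4$ and $1$, with multiplicities $k$ and $n-1-k$. Thus
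$$N_v:=\tfrac13\big(R_v-|v|^2I+v\otimes v\big)$$
is quadratic in $v$, and is an orthogonal projection of rank $k$ when $|v|=1$. The symmetries of the curvature tensor give $\langle N_ve,e\rangle=\langle N_ev,v\rangle$. For a symmetric endomorphism $H$ of $T_zX$, define symmetric endomorphisms $N(H)$ and $K(H)$ by
$$\langle N(H)e,e\rangle=\tr(HN_e),\qquad K(H)=(\tr H)I-H+N(H).$$
Both are linear in $H$, and both are positive semidefinite if $H$ is. Moreover $N(v\otimes v)=N_v$ and $K(I)=h_0I$.

Let $B_\theta$ be the Busemann function of $\theta\in\partial X$, normalized to vanish at a basepoint. It is smooth, and its derivatives depend continuously on $\theta$. Its gradient $v=\nabla B_\theta$ is the unit vector pointing away from $\theta$, and
$$\Hess B_\theta=\sqrt{R_v}=K(v\otimes v).$$
In particular $\Delta B_\theta=h_0$. For a probability measure $\sigma$ on $\partial X$ we obtain, at any $z\in X$,
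\begin{equation}\label{H}
\int\Hess B_\theta\,d\sigma=K(H),\quad\text{where}\quad
H=H(\sigma,z):=\int\nabla B_\theta\otimes\nabla B_\theta\,d\sigma .
\end{equation}
Note that $H\ge0$ and $\tr H=1$.

\subsection{Cusps}\label{cusps}
There is a $\pi_1(Z)$-invariant family of disjoint open horoballs in $X$, centered at fixed points of parabolic elements of $\pi_1(Z)$, whose complement has compact quotient \cite{Eb}. (The family is empty if $Z$ is closed.) Let the \emph{depth} $D(z)$ be the distance from $z$ to this complement. It is a proper function on $Z$. For $r\ge 0$, the components of $\{D>r\}\subset X$ are horoballs concentric with the original ones. Inside each of them $D$ grows at unit rate along rays toward the center.

\subsection{Lipschitz maps}
We use two standard facts, both of which follow from the smooth case by approximation. First, pullback of smooth forms by a locally Lipschitz map commutes with $d$ in the sense of distributions. Second, if $G:M\to Z$ is proper and locally Lipschitz, and $\chi$ is a compactly supported continuous function on $Z$, then
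\begin{equation}\label{degree formula}
\deg G\int_Z\chi=\int_M(\chi\circ G)\,\Jac G .
\end{equation}

\subsection{The penalized barycenter}
Let $\mathcal M$ be the Banach space of signed Borel measures on $\partial X$ with the total variation norm, and let $\mathcal P\subset\mathcal M$ be the set of probability measures. Call $(\sigma,p,\e)\in\mathcal P\times X\times[0,\infty)$ \emph{admissible} if $\e>0$ or if every atom of $\sigma$ has mass less than $1/2$.

\begin{lem}\label{bar}
For admissible $(\sigma,p,\e)$, the equation
\begin{equation}\label{bar equation}
\int\nabla B_\theta(z)\,d\sigma(\theta)=\e\exp_z^{-1}(p)
\end{equation}
has a unique solution $z=\bary(\sigma,p,\e)$. The map $\bary$ commutes with isometries of $X$. Near each admissible triple it is the restriction of a $\mathcal C^1$ map defined on an open subset of $\mathcal M\times X\times\mathbb R$.
\end{lem}

\begin{proof}
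The solutions are the critical points of $\mathcal B=\int B_\theta\,d\sigma+\frac\e2d(\cdot,p)^2$. The Hessian of $\mathcal B$ is $K(H)+\e Q$, where $Q=\Hess\frac12d(\cdot,p)^2\ge I$. If $\e>0$, then $\mathcal B$ is uniformly convex, and has a unique critical point.

Suppose $\e=0$. Since $\sigma$ is not carried by two points, $1$ is not an eigenvalue of $H$, and $K(H)\ge I-H>0$. Along a ray toward $\eta$, the slope of $B_\theta$ is $-1$ for $\theta=\eta$ and tends to $1$ otherwise. So the slope of $\mathcal B$ tends to $1-2\sigma(\{\eta\})>0$. The sublevel sets of $\mathcal B$ are closed, convex and contain no ray, hence are compact. Again there is a unique critical point.

In both cases the critical point is nondegenerate, so the implicit function theorem gives the regularity. Equivariance follows from uniqueness.
\end{proof}

Equation (\ref{bar equation}) shows that $d(p,\bary(\sigma,p,\e))\le1/\e$ for $\e>0$. It also shows that if $m_\xi$ is the unit point mass at $\xi\in\partial X$, then $\bary(m_\xi,p,\e)$ is the point at distance $1/\e$ from $p$ on the ray toward $\xi$.

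\section{The map into the space of measures}\label{measures}

\begin{defn}
A \emph{family} is a $\Gamma$-equivariant locally Lipschitz map $\U M\to\mathcal P$, written $x\mapsto\sigma_x$. It has \emph{speed at most $s$} at $x$ if it is differentiable at $x$, with derivative $e\mapsto\langle w,e\rangle\,\sigma_x$ for some measurable $w:\partial X\to T_x\U M$ satisfying $\int|w|^2d\sigma_x\le s^2$.
\end{defn}

\begin{lem}\label{mu}
There is a family $\mu$ with speed at most $\delta$ almost everywhere.
\end{lem}

\begin{proof}
Fix $\theta_0\in\partial X$. For $\delta<c<\delta+1$ put
$$\nu^c_x=\Big(\sum_{\gamma\in\Gamma}e^{-c\,d(q,\gamma q)}\Big)^{-1}\sum_{\gamma\in\Gamma}e^{-c\,d(x,\gamma q)}\,m_{\gamma\theta_0}.$$
Then $\nu^c_q\in\mathcal P$ and $\nu^c_x\le e^{c\,d(x,y)}\nu^c_y$. So the equivariant maps $x\mapsto\nu_x^c$ are locally bounded and locally Lipschitz, uniformly in $c$. By a diagonal argument there is a sequence $c\searrow\delta$ along which $\nu^c_x$ has a weak limit $\nu_x$ for every $x$. The limit is equivariant, and
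$$\nu_q\in\mathcal P,\qquad \nu_x\le e^{\delta\,d(x,y)}\nu_y .$$

For $x$ in a countable dense set, write $\nu_x=e^{u(x,\cdot)}\nu_q$. For $\nu_q$-almost every $\theta$ the function $u(\cdot,\theta)$ is $\delta$-Lipschitz on this set. Extend it to $\U M$ by continuity; the formula for $\nu_x$ then holds for all $x$. By the theorems of Rademacher and Fubini, for almost every $x$ the gradient $\nabla u(x,\theta)$ exists for $\nu_q$-almost every $\theta$. At such an $x$, dominated convergence shows that $\nu$ is differentiable, with derivative $e\mapsto\langle\nabla u,e\rangle\nu_x$.

Let $\mu_x=\nu_x/\nu_x(\partial X)$. This is a family, and its derivative is given by $w=\nabla u-\int\nabla u\,d\mu_x$. Finally $\int|w|^2d\mu_x\le\int|\nabla u|^2d\mu_x\le\delta^2$.
\end{proof}

\section{The determinant inequality}

The next lemma is a form of the algebraic inequality of \cite[App.~B]{BCG} and \cite{Ru}. Like those papers we use the concavity of $\log\det$. Combined with Popoviciu's inequality \cite{Po}, it handles all four types of $X$ together.

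\begin{lem}\label{det}
If $H$ is a positive definite symmetric endomorphism of $T_zX$ with trace $1$, then
$$\frac{(\det H)^{1/2}}{\det K(H)}\le\Big(\frac{\sqrt n}{h_0}\Big)^n\exp\Big(-\frac{\|H-I/n\|^2}{4h_0}\Big).$$
\end{lem}

\begin{proof}
Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $H$. Popoviciu's inequality says that for convex $\varphi$ on $(0,1)$,
\begin{equation}\label{popoviciu}
(n-1)\sum_i\varphi\Big(\frac{1-\lambda_i}{n-1}\Big)\le\sum_i\varphi(\lambda_i)+n(n-2)\,\varphi\Big(\frac1n\Big).
\end{equation}
We recall a proof. For affine $\varphi$ there is equality. On the finitely many points involved, any convex $\varphi$ is an affine function plus a sum of functions $\ell^-=\max(-\ell,0)$, with $\ell$ affine and $\ell(1/n)\ge0$. For $\varphi=\ell^-$, put $y_i=\ell(\lambda_i)$ and $S=\sum y_i\ge0$. Then (\ref{popoviciu}) reads $\sum(y_i-S)^+\le\sum y_i^-$. This holds because the left side is either zero or at most $\sum y_i^+-S=\sum y_i^-$.

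Take $\varphi(t)=-\log(nt)-\frac12(t-\frac1n)^2$, which is convex on $(0,1)$. Since $\frac12-\frac1{2(n-1)}\ge\frac14$, inequality (\ref{popoviciu}) gives
\begin{equation}\label{real}
(n-1)\log\det\frac{n(I-H)}{n-1}\ \ge\ \log\det(nH)+\tfrac14\|H-I/n\|^2 .
\end{equation}

If $k>0$, let $(v_i)$ and $(e_j)$ be orthonormal eigenbases of $N(H)$ and $H$. By Section \ref{busemann}, the numbers $a_{ij}=\langle N_{v_i}e_j,e_j\rangle/k=\langle N_{e_j}v_i,v_i\rangle/k$ form a doubly stochastic matrix. The eigenvalues of $N(H)/k$ are $\sum_ja_{ij}\lambda_j\ge\prod_j\lambda_j^{a_{ij}}$, and therefore
\begin{equation}\label{N}
\det\big(N(H)/k\big)\ge\det H .
\end{equation}

Now consider the convex combination
$$\frac{nK(H)}{h_0}=\frac{n-1}{h_0}\cdot\frac{n(I-H)}{n-1}+\frac k{h_0}\cdot\frac{nN(H)}{k},$$
in which the last term is absent if $k=0$. Concavity of $\log\det$, with (\ref{real}) and (\ref{N}), yields
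$$h_0\log\det\frac{nK(H)}{h_0}\ \ge\ (1+k)\log\det(nH)+\tfrac14\|H-I/n\|^2 .$$
Since $\det(nH)\le1$, inequality (\ref{h0}) allows us to replace $1+k$ by $h_0/2$. The result is the stated inequality.
\end{proof}

\section{Estimates on the Jacobian}

In the Jacobian estimate, the effect of the penalty is to replace $H$ by $H+(\e/h_0)I$. Lemma \ref{det} applies to this endomorphism after rescaling.

\begin{prop}\label{jacobian}
Let $\sigma$ be a family and let $0<\e\le1/2$. The map $G(x)=\bary(\sigma_x,f(x),\e)$ is equivariant and locally Lipschitz. If $\sigma$ has speed at most $s$ at $x$, then $G$ is differentiable at $x$ and
$$|\Jac G(x)|\le\Big(\frac{s_\e}{h_0}\Big)^n\exp\Big(-\frac{\|H-I/n\|^2}{16h_0}\Big),$$
where $H=H(\sigma_x,G(x))$ and $s_\e=(s^2+\e h_0\|df_x\|^2)^{1/2}$.
\end{prop}

\begin{proof}
All but the estimate follows from Lemma \ref{bar}. Put $z=G(x)$. Differentiating (\ref{bar equation}) gives
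$$(K(H)+\e Q)\,dG=A,\qquad A(e):=-\int\langle w,e\rangle\nabla B_\theta\,d\sigma_x+\e\,d(\exp_z^{-1}\circ f)(e),$$
with $Q\ge I$ as in Lemma \ref{bar}. Let $\hat H=H+(\e/h_0)I$. Because $\exp_z^{-1}$ is $1$-Lipschitz, two applications of the Cauchy-Schwarz inequality give, for every linear $T:T_x\U M\to T_zX$,
\begin{align*}
\langle A,T\rangle&\le\int|w|\,|T^*\nabla B_\theta|\,d\sigma_x+\e\|df_x\|\,\|T\|\\
&\le s\,\|H^{1/2}T\|+\e\|df_x\|\,\|T\|\ \le\ s_\e\|\hat H^{1/2}T\| .
\end{align*}
The choice $T=\hat H^{-1}A$ shows that
\begin{equation}\label{energy}
\big\|\hat H^{-1/2}(K(H)+\e Q)\,dG\big\|\le s_\e .
\end{equation}
By the arithmetic-geometric mean inequality, the map in (\ref{energy}) has determinant at most $(s_\e/\sqrt n)^n$ in absolute value. Also $K(H)+\e Q\ge K(H)+\e I=K(\hat H)$. Hence
$$|\Jac G(x)|\le\Big(\frac{s_\e}{\sqrt n}\Big)^n\frac{(\det\hat H)^{1/2}}{\det K(\hat H)} .$$
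The trace $a=1+n\e/h_0$ of $\hat H$ lies in $[1,2]$. Replacing $\hat H$ by $\hat H/a$ multiplies the last fraction by $a^{n/2}\ge1$, and $\hat H/a-I/n=(H-I/n)/a$. Now apply Lemma \ref{det} to $\hat H/a$.
\end{proof}

\section{The Besson-Courtois-Gallot inequality}\label{inequality section}

Since $\delta\le h(b)$, the inequality of Theorem \ref{main} is contained in

\begin{thm}\label{inequality}
$\delta^n\,\Vol(M,b)\ge\deg f\cdot h_0^n\,\Vol(Z,g_0)$.
\end{thm}

With $\mu$ as in Lemma \ref{mu}, define
$$F_\e(x)=\bary(\mu_x,f(x),\e),\qquad J=\limsup_{\e\to0}\,(\Jac F_\e)^+ .$$
Here and below, $\e$ tends to $0$ through the sequence $1/2,1/3,\dots$. Proposition \ref{jacobian} shows that $J\le(\delta/h_0)^n$ almost everywhere. So Theorem \ref{inequality} follows from the next proposition, which will also give the equality case.

\begin{prop}\label{count}
$\deg f\cdot\Vol(Z,g_0)\le\int_MJ$.
\end{prop}

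\begin{proof}
Since $f$ is proper, the set $\{D\circ f=0\}\subset M$ is compact. Let $C\subset M$ be any compact set containing it in its interior, and put
$$\phi=\min\big(d(\cdot,C),\pi/2\big),\qquad U=\{0<\phi<\pi/2\}.$$
As $M$ is complete, $C\cup U$ has compact closure. If $x\in\U M$ and $D(f(x))>0$, let $\xi(x)$ be the center of the horoball of Section \ref{cusps} which contains $f(x)$. The map $\xi$ is equivariant and locally constant on a neighborhood of the support of $\phi$. Thus
$$\sigma_x=\cos^2\!\phi(x)\,\mu_x+\sin^2\!\phi(x)\,m_{\xi(x)}$$
is a family.

We claim that $\sigma$ has speed at most $\delta+4$ at almost every point $x$ over $U$. Call the two summands $\tau_1$ and $\tau_2$, and let $w$ describe the derivative of $\mu$ at $x$. The derivative of $\sigma$ is $e\mapsto\langle w_1,e\rangle\tau_1+\langle w_2,e\rangle\tau_2$, where
$$w_1=w-2\tan\phi\,\nabla\phi,\qquad w_2=2\cot\phi\,\nabla\phi .$$
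Since $|\nabla\phi|\le1$, we have $\|w_1\|_{L^2(\tau_1)}\le\delta+2$ and $\|w_2\|_{L^2(\tau_2)}\le2$. The densities $r_i=d\tau_i/d\sigma_x$ are at most $1$, so $r_1w_1+r_2w_2$ has norm at most $\delta+4$ in $L^2(\sigma_x)$, as claimed.

For $\e>0$ let $G_\e(x)=\bary(\sigma_x,f(x),\e)$. By the remarks after Lemma \ref{bar}, the maps $G_{1/t}$ form a homotopy which starts from $f$ at $t=0$, and
\begin{equation}\label{push}
D\circ G_{1/t}=D\circ f+t\qquad\text{on }M\setminus(C\cup U).
\end{equation}
This homotopy is therefore proper on every interval $0\le t\le t_0$. In particular each $G_\e$ is proper, of degree $\deg f$.

Let $\chi:Z\to[0,1]$ be continuous with compact support. For small $\e$, equation (\ref{push}) shows that $\chi\circ G_\e$ vanishes outside $C\cup U$. On $C$ the maps $G_\e$ and $F_\e$ agree, so their Jacobians agree almost everywhere there. The degree formula (\ref{degree formula}) gives
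$$\deg f\int_Z\chi\ \le\ \int_C(\Jac F_\e)^++\int_U|\Jac G_\e| .$$
Since $\|df\|$ is bounded on $C\cup U$, Proposition \ref{jacobian} bounds both integrands uniformly in $\e$. Letting $\e\to0$ and using Fatou's lemma, we get
$$\deg f\int_Z\chi\ \le\ \int_MJ+\Big(\frac{\delta+4}{h_0}\Big)^n\Vol(M\setminus C).$$
Because $M$ has finite volume, the last term tends to $0$ as $C$ exhausts $M$. To finish, let $\chi$ increase to $1$.
\end{proof}

\section{The equality case}\label{equality section}

If $f$ is properly homotopic to a homothetic covering, then that covering has $\deg f$ sheets and the universal covers are homothetic, so equality holds in Theorem \ref{main}. Equality in Theorem \ref{main} in turn forces equality in Theorem \ref{inequality}. What is left to show is

\begin{thm}\label{equality}
If $\delta^n\,\Vol(M,b)=\deg f\cdot h_0^n\,\Vol(Z,g_0)$, then $f$ is properly homotopic to a homothetic covering.
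\end{thm}

Rescale $b$ so that $\delta=h_0$. Then $\Vol(M,b)=\deg f\cdot\Vol(Z,g_0)$. Since $J\le1$ almost everywhere, Proposition \ref{count} implies that $J=1$ almost everywhere.

\begin{lem}\label{rotation}
The map $F(x)=\bary(\mu_x,f(x),0)$ is defined on all of $\U M$, and is equivariant and locally Lipschitz. Its differential is almost everywhere an orientation preserving isometry.
\end{lem}

\begin{proof}
Call $x$ \emph{good} if $J(x)=1$ and $\mu$ has speed at most $h_0$ at $x$. Almost every point is good. For a good $x$, pass to a subsequence of $\e\to0$, depending on $x$, along which $\Jac F_\e(x)\to1$. By Proposition \ref{jacobian}, the endomorphisms $H_\e=H(\mu_x,F_\e(x))$ satisfy $\|H_\e-I/n\|\to0$. For every $\theta$, the definition (\ref{H}) gives
$$\mu_x(\{\theta\})\le\langle H_\e\nabla B_\theta,\nabla B_\theta\rangle\longrightarrow1/n .$$
Good points are dense and $\mu$ is continuous in total variation. Hence for every $x\in\U M$, all atoms of $\mu_x$ have mass at most $1/n<1/2$. Lemma \ref{bar} now gives the first assertion.

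Return to a good point $x$ and its subsequence. Since $\bary$ is $\mathcal C^1$ near $(\mu_x,f(x),0)$, we have $F_\e(x)\to F(x)$ and $(dF_\e)_x\to dF_x$. Thus $\Jac F(x)=1$ and $H(\mu_x,F(x))=I/n$. As $K(I/n)=(h_0/n)I$, passing to the limit in (\ref{energy}) gives $\|dF_x\|\le\sqrt n$. The squared singular values of $dF_x$ have product $1$ and sum at most $n$, so they all equal $1$.
\end{proof}

The next step is Reshetnyak's proof of Liouville's theorem. A version for general Riemannian targets is in \cite{KMS}.

\begin{lem}\label{isometry}
The map $F:\U M\to X$ is an isometry.
\end{lem}

\begin{proof}
By Lemma \ref{rotation}, $F^*$ commutes with the Hodge star almost everywhere. Hence, in the sense of distributions,
$$d*d(B_\theta\circ F)=d\,F^*(*\,dB_\theta)=F^*(h_0\,d\mathrm{vol}_{g_0})=h_0\,d\mathrm{vol}_b .$$
So $\Delta(B_\theta\circ F)=h_0$, and $B_\theta\circ F$ is smooth by Weyl's lemma. Near any point of $X$, some $n$ Busemann functions form a coordinate system. Therefore $F$ is smooth, and by continuity it is a local isometry. Since $\U M$ is complete, $F$ is a covering, and $X$ is simply connected.
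\end{proof}

\begin{proof}[Proof of Theorem \ref{equality}]
By Lemma \ref{isometry}, $F:M\to Z$ is a Riemannian covering. It has finitely many sheets because $M$ has finite volume. As in \cite{St}, we finish by checking that the geodesic homotopy from $f$ to $F$ is proper.

Use $F$ to identify $\U M$ with $X$. Then $\Gamma$ is a subgroup of finite index in $\pi_1(Z)$, the map $f:X\to X$ commutes with $\Gamma$, and both $D$ and $D\circ f$ are proper on $M$. Given $r>0$, choose $R\ge r$ such that $f$ maps $\{D>R\}$ into $\{D>r\}$. Each horoball $V$ of the first set is mapped into a single horoball $V'$ of the second. Since $\Gamma$ has finite index, some parabolic $\gamma\in\Gamma$ preserves $V$. Then $f(V)\subset V'\cap\gamma V'$, so $\gamma$ preserves $V'$ too. A parabolic fixes only one point of $\partial X$. Hence $V$ and $V'$ are concentric, and $V\subset V'$.

Horoballs are convex, so whenever $D(x)>R$ the segment from $f(x)$ to $F(x)=x$ lies in $\{D>r\}$. As $r$ was arbitrary, the homotopy is proper.
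\end{proof}

\begin{thebibliography}{99}

\bibitem{BCG} G.~Besson, G.~Courtois and S.~Gallot, \emph{Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative}, Geom. Funct. Anal. \textbf{5} (1995), 731--799.

\bibitem{BCG2} G.~Besson, G.~Courtois and S.~Gallot, \emph{Minimal entropy and Mostow's rigidity theorems}, Ergodic Theory Dynam. Systems \textbf{16} (1996), 623--649.

\bibitem{BCS} J.~Boland, C.~Connell and J.~Souto, \emph{Volume rigidity for finite volume manifolds}, Amer. J. Math. \textbf{127} (2005), 535--550.

\bibitem{DE} A.~Douady and C.~J.~Earle, \emph{Conformally natural extension of homeomorphisms of the circle}, Acta Math. \textbf{157} (1986), 23--48.

\bibitem{Eb} P.~Eberlein, \emph{Lattices in spaces of nonpositive curvature}, Ann. of Math. (2) \textbf{111} (1980), 435--476.

\bibitem{Fr} S.~Francaviglia, \emph{Constructing equivariant maps for representations}, arXiv:math/0405028.

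\bibitem{FK} S.~Francaviglia and B.~Klaff, \emph{Maximal volume representations are Fuchsian}, Geom. Dedicata \textbf{117} (2006), 111--124.

\bibitem{Jo} J.~Jost, \emph{Convex functionals and generalized harmonic maps into spaces of non positive curvature}, Comment. Math. Helv. \textbf{70} (1995), 659--673.

\bibitem{KMS} R.~Kupferman, C.~Maor and A.~Shachar, \emph{Reshetnyak rigidity for Riemannian manifolds}, arXiv:1701.08892.

\bibitem{Mo} J.-J.~Moreau, \emph{Proximit\'e et dualit\'e dans un espace hilbertien}, Bull. Soc. Math. France \textbf{93} (1965), 273--299.

\bibitem{Pa} S.~J.~Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. \textbf{136} (1976), 241--273.

\bibitem{PS} M.~Peign\'e and A.~Sambusetti, \emph{Entropy rigidity of negatively curved manifolds of finite volume}, arXiv:1702.06567.

\bibitem{Po} T.~Popoviciu, \emph{Sur certaines in\'egalit\'es qui caract\'erisent les fonctions convexes}, An. \c{S}ti. Univ. ``Al. I. Cuza'' Ia\c{s}i Sec\c{t}. I a Mat. \textbf{11B} (1965), 155--164.

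\bibitem{Ru} Y.~Ruan, \emph{The Cayley hyperbolic space and volume entropy rigidity}, arXiv:2203.14418.

\bibitem{St} P.~A.~Storm, \emph{The minimal entropy conjecture for nonuniform rank one lattices}, Geom. Funct. Anal. \textbf{16} (2006), 959--980; arXiv:math/0409311.

\end{thebibliography}

\end{document}
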